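# Infinitely many reentrant localizations from sublattice competition in the Aubry-André lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The double mosaic Aubry-André (DMAA) chain has quasiperiodic amplitude λ on even sites and βλ on odd sites. Qiu and Wang found numerically that some of its states localize and delocalize several times as β grows. We prove that the number of such transitions can be infinite. At λ = 2, for the golden mean and every other Diophantine frequency, a generic state of fixed integrated density of states passes through infinitely many localized and extended windows as β → 1. Such states occur in every part of the spectrum. For any n, a positive fraction of the states undergoes at least n reentrant localizations, and this persists when λ is changed slightly. The extended windows are forced by a sign change of one harmonic of the transfer-matrix trace. The localized windows are forced by an unbounded linear response of the critical chain to sublattice imbalance. For almost every phase, the two kinds of window carry purely absolutely continuous spectrum and exponentially decaying eigenfunctions, respectively.

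**Keywords:** Anderson localization, reentrant localization, Aubry-André model, Lyapunov exponent

**PACS:** 72.15.Rn, 71.23.Ft, 02.30.Tb

## 1. Introduction

Quasiperiodic chains can pass from metal to insulator at a finite potential strength. In the Aubry-André (AA) model this happens once, at the self-dual point, for all energies together [1, 2]. In the mosaic AA model the potential acts on one sublattice only, and the transition depends on energy [3].

In other chains a state can localize, delocalize and localize again as one parameter grows. This has been reported for the Aubry-André-Fibonacci interpolation, where the transitions form a cascade [4], for dimerized hopping [5], and for staggered potentials [6]. Qiu and Wang [7] introduced the DMAA model, in which the two sublattices differ only in their quasiperiodic amplitudes. At λ = 2 they exhibited a state of a 1220-site chain that is alternately localized and extended at five values of β.

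Analytical results are recent. Chang et al. [8] derived a three-branch law for the complexified Lyapunov exponent of dimer chains, an exact sublattice rescaling, and a criterion for reentrance that they checked numerically. Yildiz and Tanatar [9] proved that one extended window lies between two localized regimes in a chain of weakly coupled dimers with well-separated energy scales. There are also related results on alternation in energy at fixed parameters. Avila [10] constructed perturbations of the critical AA model with any finite number of alternations, and Maity et al. [11] observed that a weaker staggered potential produces more mobility edges. These works leave open whether reentrance in the DMAA model survives the thermodynamic limit, and how often it can occur.

Here we answer both questions, with uniform hopping and at the frequency used in Ref. [7]. We prove that:

1. at λ = 2, a generic state undergoes infinitely many transitions, accumulating at β = 1;
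2. any finite number of transitions occurs for a positive fraction of the states and an open range of λ, in every part of the spectrum;
3. the spectral type alternates between pure point and absolutely continuous.

## 2. The DMAA model and methods

### 2.1. Hamiltonian and state labels

On the infinite chain the Hamiltonian is

$$
(H_zu)_j=u_{j+1}+u_{j-1}+v_ju_j,\qquad v_j=\lambda_j\cos(z+j\omega),\qquad \omega=2\pi\alpha, \tag{1}
$$

where $\lambda_j=\lambda>0$ for even $j$, $\lambda_j=\beta\lambda$ for odd $j$, and $0<\beta\le1$. The phase $z=\theta+ih$ is real in the physical chain, and Ref. [7] takes $z=\pi$. We assume that α is Diophantine: $\operatorname{dist}(n\alpha,\mathbb Z)\ge c|n|^{-\nu}$ for some $c,\nu>0$ and all $n\ne0$. This includes $\alpha=(\sqrt5-1)/2$.

For real $z$, the spectrum $\Sigma_\beta$ and the integrated density of states $N_\beta$ do not depend on $z$. The function $N_\beta$ is continuous and $\Sigma_\beta=\operatorname{supp}dN_\beta$. In particular, $\Sigma_\beta$ has no isolated points. The *state with label* $k\in(0,1)$ has energy

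$$
E_k(\beta)=\max\{E:N_\beta(E)\le k\}\in\Sigma_\beta .
$$

Except for countably many $k$, this is the limit of the $\lceil kM\rceil$-th eigenvalue of an $M$-site chain. Fixing $k$ is therefore the infinite-volume version of following a numbered eigenstate. The energy $E_k$ is right-continuous in $k$. By the min-max principle, a perturbation of norm δ moves it by at most δ.

### 2.2. Lyapunov exponent

Define

$$
S(w)=\begin{pmatrix}w&-1\\1&0\end{pmatrix},\qquad A_n(z)=S(E-v_{2n-1})\cdots S(E-v_0),\qquad
L(h)=\lim_{n\to\infty}\frac1n\big\langle\ln\|A_n(\cdot+ih)\|\big\rangle ,
$$

where $\langle\cdot\rangle$ is the mean over $[0,2\pi]$. The inverse localization length is $\gamma=L(0)/2$. Following Avila's classification [10], a spectral energy is

- *localized* (supercritical) if $L(0)>0$;
- *extended* (subcritical) if $L(h)=0$ for all small $|h|$;
- *critical* otherwise.

Section 4 relates these terms to eigenfunctions. We use four known facts for irrational α.

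**(F1)** $L(h)$ is convex and piecewise affine with integer slopes. If $L(h)>0$, the transfer matrices at height $h$ are uniformly hyperbolic exactly when $L$ is affine near $h$ [10].

**(F2)** $L$ is jointly continuous in the frequency and the analytic transfer matrix at every irrational frequency, including along rational approximations [12].

**(F3)** $H_{\theta+ih}-E$ is invertible for all real θ exactly when the transfer matrices at height $h$ are uniformly hyperbolic [13, 14]. Uniform hyperbolicity is an open condition in the frequency and the parameters. The invariant directions depend continuously on these, and holomorphically on $z$ and $E$.

**(F4)** For λ = 2, the critical AA spectrum $\Sigma_1$ has Lebesgue measure zero [15].

Put

$$
\eta=\ln\frac{4}{\beta\lambda^2}.
$$

The reflection $j\to-j$ shows that $L$ is even in $h$. For large $h$ the leading harmonic of $A_1$ gives $L(h)=2h-\eta+o(1)$. By (F1), for every complex $E$ there are numbers $0\le h_1\le h_2$ with

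$$
L(h)=L(0)+(|h|-h_1)_++(|h|-h_2)_+,\qquad L(0)=h_1+h_2-\eta . \tag{2}
$$

This is the three-branch law of Refs. [8, 9]. Our basic quantity is the *splitting*

$$
D=h_2-h_1\ge0 .
$$

Since $h_2-\eta=\min_{h\ge0}[L(h)-h]$, (F2) shows that $D$ is continuous in $(E,\beta,\lambda)$.

Off the spectrum, $L(0)$ and $h_1$ are both positive. On the spectrum their product vanishes, by (F1) and (F3). Equation (2) gives $L(0)-2h_1=D-\eta$, so on the spectrum

$$
2\gamma=(D-\eta)_+,\qquad 2h_1=(\eta-D)_+ . \tag{3}
$$

Thus a state is localized if $D>\eta$, critical if $D=\eta$, and extended if $D<\eta$. We write $D_k(\beta)$ and $\gamma_k(\beta)$ for the values at $E_k(\beta)$.

## 3. Results and discussion

**Theorem.** *Let α be Diophantine.*

*(i) Let λ = 2. There is a dense $G_\delta$ set $\mathcal K\subset(0,1)$ such that each $k\in\mathcal K$ admits a sequence $\beta_1<\beta_2<\cdots\to1$ for which the state $k$ is localized near $\beta_1,\beta_3,\dots$ and extended near $\beta_2,\beta_4,\dots$. Moreover, $\gamma_k(\beta_{2i+1})/(1-\beta_{2i+1})\to\infty$.*

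*(ii) For every $n$ and every open interval $I\subset(0,1)$, there are an open interval $I'\subset I$, a number $\delta>0$, and values $0<\beta_1<\dots<\beta_{2n+1}<1$ with the following property. Whenever $|\lambda-2|<\delta$, all states with labels in $I'$ are localized at the odd-numbered $\beta_i$ and extended at the even-numbered ones.*

In Secs. 3.1–3.3 we set λ = 2, so that $\eta=-\ln\beta$. We will show that, in every interval of labels, the ratio $D/\eta$ takes both the value zero and arbitrarily large values as β → 1.

### 3.1. Signs of the Green function in the gaps

Let $E$ be real. Suppose that $H_zu=Eu$ has independent solutions $\psi^\pm$ decaying exponentially at $\pm\infty$. The kernel of $(H_z-E)^{-1}$ is then

$$
G(i,j)=\frac{\psi^-_i\psi^+_j}{w}\quad(i\le j),\qquad w=\psi^-_0\psi^+_1-\psi^-_1\psi^+_0\ne0 .
$$

We consider three rays, $h\ge0$, on which the potential has a mirror symmetry.

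On the rays $z=ih$ and $z=\pi+ih$ we have $v_{-j}=\overline{v_j}$. Take $\psi^+=\psi$ and $\psi^-_j=\overline{\psi_{-j}}$. Then

$$
G(0,0)=\frac{|\psi_0|^2}{w},\qquad w=2\operatorname{Re}(\overline{\psi_0}\psi_1)-(E-v_0)|\psi_0|^2 .
$$

We denote this function by $G_0$ on the first ray and by $G_\pi$ on the second.

For β = 1 we also use the ray $z=-\omega/2+ih$, on which $v_{1-j}=\overline{v_j}$. With $\psi^-_j=\overline{\psi_{1-j}}$, define

$$
G_{\rm b}=G(0,0)+2G(0,1)+G(1,1)-1=\frac{|\psi_0+\psi_1|^2}{w},\qquad w=|\psi_1|^2-|\psi_0|^2 .
$$

In each case a zero numerator would force $w=0$. Hence **all three functions are real and nonzero**.

As $h\to\infty$ we have $(H_z-E)^{-1}=\operatorname{diag}(1/v_j)+O(e^{-2h})$. For large $h$ the signs of $(G_0,G_\pi,G_{\rm b})$ are therefore $(+,-,-)$. We call one of these functions *inverted* at $E$ if its sign at $h=0$ is opposite to its sign at large $h$.

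These formulas also hold at rational frequency. There $\psi^\pm$ exist whenever the trace of the transfer matrix over a period lies outside $[-2,2]$. A continuous nonzero real function cannot change sign, so we obtain the following rule.

**(★)** *At rational frequency, if one of the three functions is inverted, the trace enters $[-2,2]$ somewhere on its ray.*

From now on $G_0$, $G_\pi$ and $G_{\rm b}$ denote the values at $h=0$.

**Lemma 1.** *Let β = 1 and let $J$ be an open interval meeting $\Sigma_1$. Each of the sign patterns $(-,-)$, $(+,+)$ and $(+,-)$ of $(G_0,G_\pi)$ occurs in $J\setminus\Sigma_1$.*

*Proof.* We first show that each of the three functions is inverted somewhere in $J\setminus\Sigma_1$. Each is a Herglotz function of $E$, and so has the exponential representation [16]

$$
G(E)=C\exp\int\Big(\frac1{t-E}-\frac t{1+t^2}\Big)\xi(t)\,dt,\qquad C>0,\quad \xi(t)=\frac1\pi\arg G(t+i0).
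$$

Suppose $G$ has only one sign on $J\setminus\Sigma_1$. By (F4), either $\xi=0$ almost everywhere on $J$ or $\xi=1$ almost everywhere on $J$. In both cases $G$ extends analytically across $J$ with real values. The spectral measure of $\delta_0$ (of $\delta_0+\delta_1$ in the case of $G_{\rm b}$) then vanishes on $J$.

That vector is cyclic for the mirror-even subspace. Up to finite-rank changes, the even and odd parts of $H$ are the same half-line operator, so each has essential spectrum $\Sigma_1$. This contradicts $J\cap\Sigma_1\ne\emptyset$.

Now fix a real $E\notin\Sigma_1$ and replace α by a nearby reduced fraction $p/q$. By (F3), the three signs are unchanged, and the $q$-site trace $t(z)$ satisfies $|t|>2$ for real $z$. This trace is an even trigonometric polynomial of degree $q$ and period $2\pi/q$. It is therefore a real affine function of $y=\cos qz$, which is Chambers' relation [17]. The real interval $\{y:|t|\le2\}$ thus lies entirely on one side of $[-1,1]$.

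On the three rays,

$$
y=\cosh qh,\qquad y=(-1)^q\cosh qh,\qquad y=(-1)^p\cosh qh .
$$

By (★), two functions cannot both be inverted if $y$ has opposite signs on their rays.

Choosing $q$ odd shows that $G_0$ and $G_\pi$ are never both inverted. Inversion of $G_0$ therefore gives the pattern $(-,-)$, and inversion of $G_\pi$ gives $(+,+)$. Choosing $q$ even, so that $p$ is odd, shows that inversion of $G_{\rm b}$ excludes inversion of the other two. This gives $(+,-)$. ∎

### 3.2. Extended windows

**Proposition 1.** *For every open interval $I\subset(0,1)$ and every $\beta'\in(0,1)$, there are $k\in I$ and $\beta\in[\beta',1)$ with $D_k(\beta)=0$.*

The proof follows the phase harmonics of periodic approximants, which Gonçalves et al. [18] used to study localization transitions.

*Proof.* Suppose that $D_k(\beta)>0$ on $I\times[\beta',1)$. Since $D$ is continuous and $E_k$ is right-continuous, we may shrink $I$ so that $D(\cdot,\beta')>0$ on a whole energy interval containing every $E_k(\beta')$ with $k\in I$.

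*Step 1: three paths in the $(E,\beta)$ plane.* Apply Lemma 1 to $J=N_1^{-1}(I)$. It gives energies $e_0,e_\pi\notin\Sigma_1$ such that $G_0$ is inverted at $e_0$ and $G_\pi$ is inverted at $e_\pi$. Their labels $k_\theta=N_1(e_\theta)$, for $\theta=0,\pi$, belong to $I$.

Choose $\beta''\in(\beta',1)$ with $2(1-\beta'')<\operatorname{dist}(e_\theta,\Sigma_1)$ for both values of θ. For $\beta\in[\beta'',1]$ we then have $e_\theta\notin\Sigma_\beta$ and $N_\beta(e_\theta)=k_\theta$. In particular, $[e_\theta,E_{k_\theta}(\beta''))$ lies in a gap of $\Sigma_{\beta''}$. Choose $e'_\theta$ in this interval, so close to its right end that $D(\cdot,\beta'')>0$ on $[e'_\theta,E_{k_\theta}(\beta'')]$.

Let $\Gamma_\theta$ be the path

$$
(e_\theta,1)\to(e_\theta,\beta'')\to(e'_\theta,\beta'').
$$

It avoids the spectrum, so $G_\theta$ stays inverted along it.

Let Γ be the following path from $(e'_0,\beta'')$ to $(e'_\pi,\beta'')$:

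1. move in energy to the gap edge $E_{k_0}(\beta'')$;
2. follow the state $k_0$ down to $\beta'$;
3. move in energy to $E_{k_\pi}(\beta')$;
4. follow the state $k_\pi$ up to $\beta''$;
5. move in energy to $e'_\pi$.

By construction, $D>0$ on Γ.

*Step 2: a harmonic changes sign on Γ.* Keep these compact paths fixed, and replace α by reduced fractions $p/q\to\alpha$ with $q$ odd. The trace $T=\operatorname{tr}A_q(z)$ is an even trigonometric polynomial of degree $2q$. It is invariant under $z\to z+4\pi p/q$, and hence under $z\to z+2\pi/q$. Computing its top coefficient gives

$$
T=4e^{-q\eta}y^2+T_1y+T_0,\qquad y=\cos qz, \tag{4}
$$

where $T_0$ and $T_1$ are real polynomials in $(E,\beta)$.

For large $q$, (F3) gives $|T|>2$ for all $y\in[-1,1]$ along $\Gamma_0$ and $\Gamma_\pi$. At β = 1 we have $T=t^2-2\ge-2$. By continuity, $T>2$ for $y\in[-1,1]$ along both paths.

At $(e'_0,\beta'')$ the function $G_0$ is still inverted for large $q$. By (★), $T\le2$ at some $y>1$. The convex parabola (4) thus has its vertex to the right of 1, so $T_1<0$.

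At $(e'_\pi,\beta'')$ the same argument applies on the ray $y=-\cosh qh$ and gives $T_1>0$. Consequently $T_1$ vanishes at some point of Γ, for every sufficiently close approximant.

*Step 3: the limit.* At such a point, $T=T'_0+2e^{-q\eta}\cos2qz$ for a constant $T'_0$. The exponent at rational frequency is $L_{p/q}(h)=q^{-1}\langle\ln\rho\rangle$, where ρ is the spectral radius of $A_q(\cdot+ih)$. Also $|\ln\rho-\ln^+|T||\le\ln2$.

At height $h$, $T$ is a trinomial in $e^{2iq\theta}$. By Jensen's formula, both $\exp\langle\ln|T|\rangle$ and $\sup|T|$ are within an absolute factor of its largest coefficient. For $h\ge0$ this gives

$$
L_{p/q}(h)=\max\{0,\ q^{-1}\ln|T'_0|,\ 2h-\eta\}+O(1/q)
=\max\{L_{p/q}(0),\ 2h-\eta\}+O(1/q).
$$

The zeros of $T_1$ accumulate at some point of Γ. At that point (F2) yields $L(h)=\max\{L(0),2h-\eta\}$. This function has no segment of slope one, so $D=0$ there. This contradicts $D>0$ on Γ. ∎

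### 3.3. Localized windows

**Proposition 2.** *For every open interval $I\subset(0,1)$,*

$$
\sup_{k\in I}\frac{D_k(\beta)}{\eta}\longrightarrow\infty\qquad\text{as }\beta\uparrow1 .
$$

We compute $D$ to first order in η off the spectrum, show that the coefficient is unbounded, and return to the spectrum by the maximum principle.

**Dual representation.** We use the sublattice rescaling of Ref. [8]. Let $R$ multiply even sites by $\beta^{1/4}$ and odd sites by $\beta^{-1/4}$. Under the Fourier transform $\phi(x)=\sum_ju_je^{-ijx}$, the operator $\beta^{-1/2}R(H_z-E)R$ becomes

$$
\zeta\tau+\zeta^{-1}\tau^{-1}-W,\qquad \zeta=e^{-iz}. \tag{5}
$$

Here $\tau\phi(x)=\phi(x+\omega)$, $\Pi\phi(x)=\phi(x+\pi)$, and

$$
W=E\,\frac{1+e^\eta}2+E\,\frac{1-e^\eta}2\,\Pi-2e^{\eta/2}\cos x
=W_0+\frac\eta2\,(W_0-E\Pi)+O(\eta^2), \tag{6}
$$

with $W_0=E-2\cos x$. On $L^2(\mathbb R/2\pi\mathbb Z,\mathbb C^2)$ define the invertible operator

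$$
\mathcal B=\tau^{-1}\begin{pmatrix}W&-1\\1&0\end{pmatrix}.
$$

The next lemma is an operator form of the known relation between the kinks of $L$ and the dual Lyapunov exponents [8, 14].

**Lemma 2.** *For $E\notin\Sigma_\beta$, the moduli of the points of $\operatorname{spec}\mathcal B$ are exactly $e^{\pm h_1}$ and $e^{\pm h_2}$. The function $D(\cdot,\beta)$ is subharmonic on $\mathbb C\setminus\Sigma_\beta$.*

*Proof.* Up to sign, (5) is a Schur complement of $\tau(\mathcal B-\zeta)$. So $\zeta\in\operatorname{spec}\mathcal B$ exactly when $H_z-E$ is not invertible. Since $L(h)\ge L(0)>0$, (F1) and (F3) show that the heights at which this happens are $\pm h_1$ and $\pm h_2$. As $|\zeta|=e^h$, the first claim follows.

In particular, $h_2$ is the decreasing limit of the subharmonic functions $2^{-n}\ln\|\mathcal B^{2^n}\|$ of $E$, so it is subharmonic. By the Thouless formula, $L(0)$ is harmonic off the spectrum. Finally, $D=2h_2-L(0)-\eta$ by (2). ∎

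**Linear response.** Let $E\in\mathbb C\setminus\Sigma_1$. The matrix $S(W_0(x))$ is the one-step transfer matrix of the critical AA chain, so it is uniformly hyperbolic. There is an analytic $2\pi$-periodic matrix $U(x)$ of determinant one such that

$$
U(x+\omega)^{-1}S(W_0(x))\,U(x)=\Lambda=\operatorname{diag}(\mu,\mu^{-1}),\qquad|\mu|>1, \tag{7}
$$

with μ independent of $x$.

To construct $U$, choose nonvanishing analytic sections of the two invariant complex line bundles, normalized to have determinant one. The multiplier of the unstable section has winding number zero. Indeed, up to sign that number is the slope at $h=0$ of the even function $L(h)/2$. The multiplier therefore has a periodic analytic logarithm. Its nonconstant Fourier modes are removed by dividing by $e^{in\omega}-1$, and the resulting series converges because α is Diophantine. Locally in $E$ all these choices can be made holomorphic, by projecting fixed sections onto the invariant lines.

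Let $(a(x),b(x))$ be the first row of $U$, and define

$$
F(E)=E\,\big\langle a(\cdot+\pi)\,b(\cdot)\big\rangle . \tag{8}
$$

Two choices of $U$ differ by a factor $\operatorname{diag}(f,1/f)$ with $f(x+\omega)/f(x)$ constant. This forces $f=\text{const}\cdot e^{imx}$, which multiplies $F$ by $(-1)^m$. Thus $F$ is defined up to sign, and $F^2$ and $\cosh F$ are single-valued holomorphic functions on $\mathbb C\setminus\Sigma_1$.

**Lemma 3.** *As $\beta\uparrow1$, locally uniformly in $E\in\mathbb C\setminus\Sigma_1$,*

$$
D(E,\beta)=\eta\,|\operatorname{Re}F(E)|+O(\eta^2). \tag{9}
$$

*Proof.* By (6) and (7),

$$
U^{-1}\mathcal BU=\tau^{-1}\Big[\Lambda+\frac\eta2\big(P(x)-Q(x)\Pi\big)\Big]+O(\eta^2),
$$

where, with $e_{11}=\operatorname{diag}(1,0)$,

$$
P(x)=W_0(x)\,U(x+\omega)^{-1}e_{11}U(x),\qquad Q(x)=E\,U(x+\omega)^{-1}e_{11}U(x+\pi).
$$

The second row of $S(W_0)U=U(\cdot+\omega)\Lambda$ gives $U_{22}(x+\omega)=\mu b(x)$. Hence $\langle Q_{11}\rangle=\mu F$.

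Now conjugate by $1+\frac\eta2\big(X(x)-Y(x)\Pi\big)$. To first order this adds $\Lambda X(x)-X(x+\omega)\Lambda$ to $P$, and the same expression in $Y$ to $Q$. For the $n$-th Fourier mode of the $(i,j)$ entry, the divisor is $\Lambda_{ii}-e^{in\omega}\Lambda_{jj}$. It is bounded away from zero when $i\ne j$, and at worst polynomially small when $i=j$ and $n\neq0$.

We can therefore choose analytic $X$ and $Y$, locally bounded in $E$, that remove everything except the means of the diagonal entries. So $\mathcal B$ is similar to $\mathcal N+\mathcal R$, where $\|\mathcal R\|\le C\eta^2$ and $\mathcal N$ is diagonal in the Fourier basis. For small η, the eigenvalues of $\mathcal N$ outside the unit circle are

$$
e^{-in\omega}\Big[\mu+\frac\eta2\big(\langle P_{11}\rangle-(-1)^n\mu F\big)\Big],\qquad n\in\mathbb Z .
$$

They lie on two circles, whose radii satisfy $|\ln(r_+/r_-)|=\eta|\operatorname{Re}F|+O(\eta^2)$. The remaining eigenvalues have modulus close to $1/|\mu|$.

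Since $\mathcal N$ is normal, the spectrum of $\mathcal N+s\mathcal R$ stays within $C\eta^2$ of that of $\mathcal N$ for $0\le s\le1$. If $|r_+-r_-|>2C\eta^2$, the two outer annuli are disjoint. Each then contains spectrum at $s=1$, by continuity of the Riesz projections. By Lemma 2, one annulus accounts for $e^{h_1}$ and the other for $e^{h_2}$, which gives (9). If instead $|r_+-r_-|\le2C\eta^2$, both $D$ and $\eta|\operatorname{Re}F|$ are $O(\eta^2)$, and (9) holds again. ∎

**Lemma 4.** *(a) $F^2\to1$ as $E\to+\infty$.*

*(b) For real $E\notin\Sigma_1$, $F$ is real if $G_0G_\pi>0$ and purely imaginary if $G_0G_\pi<0$.*

*(c) $|\operatorname{Re}F|$ is unbounded in every complex neighborhood of every point of $\Sigma_1$.*

*Proof.* By (7), the decaying solutions at phase $x$ are

$$
\psi^-_j=\mu^ja(x+j\omega),\qquad \psi^+_j=\mu^{-j}b(x+j\omega).
$$

Their Wronskian is $w=-\det U=-1$, so $G(0,0)=-a(x)b(x)$.

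(a) For large $E$, the continued fraction for $\psi_1^-/\psi_0^-$ gives $\mu a(x+\omega)/a(x)=E+O(1)$ on the strip $|\operatorname{Im}x|\le1$. Taking logarithms and solving by Fourier series, we may choose $a=1+O(1/E)$. Also $ab=-G(0,0)=1/E+O(E^{-2})$. With this choice, (8) gives $F\to1$.

(b) For real $E$ the invariant lines are real. We can then solve (7) with $U$ and μ real, provided we allow $U(x+2\pi)=\sigma U(x)$ with $\sigma=\pm1$.

If $\sigma=1$, then $F$ is real. If $\sigma=-1$, a periodic choice is $U\operatorname{diag}(e^{ix/2},e^{-ix/2})$. This introduces a factor $i$ in (8), so $F$ is purely imaginary.

It remains to identify σ. By reflection, $\mu^{-j}a(-x-j\omega)$ is also a solution at phase $x$ that decays at $+\infty$. Hence $b(x+j\omega)=\kappa(x)\,a(-x-j\omega)$ for all $j$. The real function κ is continuous, $2\pi$-periodic and invariant under $x\to x+\omega$, so it is constant. Therefore

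$$
G_0G_\pi=\kappa^2a(0)^2a(\pi)a(-\pi)=\sigma\,[\kappa\,a(0)a(\pi)]^2 .
$$

The left side is nonzero, so $\sigma=\operatorname{sign}(G_0G_\pi)$.

(c) Suppose that $|\operatorname{Re}F|$ is bounded on $\Omega\setminus\Sigma_1$, where Ω is an open disc meeting $\Sigma_1$. Then $\cosh F$ is bounded there, because $|\cosh F|\le\cosh\operatorname{Re}F$. Painlevé's theorem states that closed sets of zero length are removable for bounded holomorphic functions [19]. By (F4), $\cosh F$ therefore extends holomorphically to Ω.

By (b), $\cosh F\ge1$ at energies with sign pattern $(-,-)$, and $\cosh F\le1$ at energies with pattern $(+,-)$. By Lemma 1, both kinds of energy accumulate at every point of $\Sigma_1$. The extension thus equals 1 on $\Sigma_1\cap\Omega$, a nonempty set without isolated points.

The identity theorem now gives $\cosh F\equiv1$ on the connected set $\mathbb C\setminus\Sigma_1$. This contradicts (a). ∎

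*Proof of Proposition 2.* Since $\Sigma_1$ is nowhere dense, we can choose real energies $e_-<e_+$ outside $\Sigma_1$ with $N_1(e_-)<N_1(e_+)$, both values lying in $I$. Let Ω be the open disc with diameter $(e_-,e_+)$. It meets $\Sigma_1$.

For β close to 1, the circle $\partial\Omega$ avoids $\Sigma_\beta$, and $N_\beta(e_\pm)=N_1(e_\pm)$. By Lemma 3, $D\le C\eta$ on $\partial\Omega$, with $C$ independent of β.

Given $K>C$, use Lemma 4(c) to choose $E_*\in\Omega\setminus\Sigma_1$ with $|\operatorname{Re}F(E_*)|>K$. For all β close enough to 1, we have $E_*\notin\Sigma_\beta$ and $D(E_*,\beta)>K\eta$.

The function $D$ is continuous on $\overline\Omega$ and subharmonic on $\Omega\setminus\Sigma_\beta$. By the maximum principle, $D>K\eta$ at some point of $\Sigma_\beta\cap\Omega$. The energies $E_k(\beta)$ with $k\in I$ accumulate at every such point. Hence $D_k(\beta)>K\eta$ for some $k\in I$. ∎

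### 3.4. Proof of the theorem

Let λ = 2 and $m\ge2$. Define

$$
\mathcal U_m=\operatorname{int}\{k:\ D_k(\beta)>m\eta\ \text{ for some }\beta\in(1-1/m,1)\},
$$

$$
\mathcal V_m=\operatorname{int}\{k:\ D_k(\beta)<\eta/m\ \text{ for some }\beta\in(1-1/m,1)\}.
$$

If either strict inequality holds at $k$, it holds on some interval $[k,k+\delta)$, by right-continuity. Propositions 1 and 2 therefore show that these open sets are dense. By Baire's theorem,

$$
\mathcal K=\bigcap_{m\ge2}(\mathcal U_m\cap\mathcal V_m)
$$

is a dense $G_\delta$ set.

For $k\in\mathcal K$ we can choose $\beta_1<\beta_2<\cdots\to1$ inductively so that $D_k/\eta>i$ at $\beta_i$ for odd $i$, and $D_k/\eta<1/i$ at $\beta_i$ for even $i$. Equation (3), continuity in β, and $\eta\ge1-\beta$ give (i).

For (ii), take $k\in\mathcal K\cap I$ and the first $2n+1$ terms of its sequence. These give finitely many strict inequalities between $D$ and η. By continuity, they persist for labels in $[k,k+\delta)$ and for $|\lambda-2|<\delta$, when δ is small. ∎

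### 3.5. Origin and scope of the cascade

By (3), sublattice imbalance has two competing effects. It lowers the geometric mean of the two amplitudes, which favors extended states by the amount η. It also splits the two kinks of $L$, which favors localization by the amount $D$.

Neither effect can dominate throughout an interval of labels as β → 1. The response of $D$ is unbounded near the critical spectrum, yet $D$ must vanish between gaps with opposite mirror signs. Such gaps occur in every interval that meets the spectrum, so the competition repeats on ever finer scales.

Two restrictions in part (i) are necessary.

*Not every label has a cascade.* The spectrum is symmetric about zero. At $E=0$ the rescaling $R$ gives exactly the AA equation with amplitude $2\sqrt\beta$, whose spectrum contains zero. So the state $k=1/2$ is extended for all β < 1. Nevertheless, labels arbitrarily close to 1/2 have infinite cascades. Reentrance is therefore not confined to the high-energy range where it was resolved in Ref. [7].

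*Transitions accumulate at β = 1 only when λ = 2.* At β = 1 all slopes of $L$ are even, so $D=0$. If $\lambda\ne2$, then $\eta\ne0$ there. By continuity, $D-\eta$ has one sign on the whole spectrum for all β near 1.

## 4. Eigenfunctions inside the windows

We now check that the windows differ in spectral type. The arguments adapt standard ones to the two-site cell.

**Proposition 3.** *Let α be Diophantine and fix λ, β with $\eta>0$. For almost every θ, the spectrum of $H_\theta$ is purely absolutely continuous on $\{D<\eta\}$. On $\{D>\eta\}$ it is pure point, with exponentially decaying eigenfunctions.*

Both sets of energies are open. In part (i) of the theorem, one full-measure set of phases works for all the countably many $\beta_i$.

*Proof for $D<\eta$.* A subcritical analytic $SL(2,\mathbb R)$ cocycle over a Diophantine rotation is almost reducible: it can be conjugated arbitrarily close to constants in a fixed strip [20]. It is then conjugate to a constant rotation whenever its rotation number is Diophantine relative to the frequency [21].

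The rotation number is an affine function of $N_\beta(E)$. Hence all solutions are bounded for $dN_\beta$-almost every $E$ with $D<\eta$. The measure $dN_\beta$ is the phase average of the mean of the spectral measures of $\delta_0$ and $\delta_1$. So for almost every θ the exceptional energies carry no spectral weight. On energies where all solutions are bounded, the spectral measures are purely absolutely continuous [22].

*Proof for $D>\eta$.* We use Jitomirskaya's interpolation argument [2] after a Fourier truncation. Han and Schlag [23] proved the corresponding result for even one-site potentials whose exponent has initial slope one.

Take θ with $\operatorname{dist}(\theta/\pi+n\alpha,\mathbb Z)\ge c(1+|n|)^{-2}$ for all $n$. This holds for almost every θ. By Schnol's theorem, it suffices to show that every polynomially bounded solution $u\not\equiv0$ at a spectral energy with $D>\eta$ decays exponentially.

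Put $\ell=L(0)>0$. Here $h_1=0$, $h_2>0$ and $L(h_2)=\ell+h_2$. Let $\Delta_{[i,j]}(z)$ be the determinant of $E-H_z$ restricted to $[i,j]$. These determinants are entries of transfer matrices. Unique ergodicity [24] gives, for every $\varepsilon>0$ and uniformly in real $x$,

$$
|\Delta_{[i,j]}(x+ih)|\le C_{\varepsilon,h}\,e^{(j-i)(L(h)+\varepsilon)/2}. \tag{10}
$$

The recurrence $(E-v_{j+1})\Delta_{[i,j]}=\Delta_{[i,j+1]}+\Delta_{[i,j-1]}$ expresses determinants of even length through those of odd length. Moreover $\ln|E-v_j|$ is integrable in the phase, and $\langle\ln\|A_n\|\rangle\ge n\ell$. It follows that among any three consecutive large integers there is an $n$, and a parity of $m$, for which

$$
f(z)=\Delta_{[m-n,m+n]}(z-m\omega)\qquad\text{satisfies}\qquad\sup_{\mathbb R}|f|\ge c\,e^{n\ell}.
$$

The function $f$ is even and depends on $m$ only through its parity.

Fix $j_0$ with $u_{j_0}\ne0$. For large $|j|$, choose such an $n=|j|/2+O(1)$. Let $\mathcal M$ be the set of integers of the chosen parity within $0.6n$ of $j_0$ or of $j$. Write $|\mathcal M|=d+1$, so that $d=1.2n+O(1)$.

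By (10) at $h=\pm h_2$, the $r$-th Fourier coefficient of $f$ is at most $e^{n(\ell+h_2)-|r|h_2+o(n)}$. On the real axis, $f$ therefore differs from a polynomial of degree $d$ in $\cos z$ by at most $e^{n(\ell-0.2h_2)+o(n)}$.

We interpolate this polynomial at the points $\cos\theta_m$, where $\theta_m=\theta+m\omega$ and $m\in\mathcal M$. The Diophantine conditions separate these points by at least $n^{-C}$, and give the angles $\theta_m$ discrepancy $O(n^{-c})$. For real $x$, the function

$$
\varphi\mapsto\ln\max\{|\cos x-\cos\varphi|,\,n^{-C}\}
$$

has variation $O(\ln n)$ and mean $-\ln2+o(1)$, uniformly in $x$. Koksma's inequality then gives

$$
\prod_{m'\ne m}|\cos x-\cos\theta_{m'}|\le2^{-d}e^{o(n)},\qquad
\prod_{m'\ne m}|\cos\theta_m-\cos\theta_{m'}|\ge2^{-d}e^{-o(n)} .
$$

All Lagrange basis polynomials are thus bounded by $e^{o(n)}$. Consequently some $m\in\mathcal M$ satisfies $|\Delta_{[m-n,m+n]}(\theta)|\ge e^{n\ell-o(n)}$.

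For $|i-m|\le0.6n$, Cramer's rule and (10) give

$$
|u_i|\le\frac{|\Delta_{[i+1,m+n]}|\,|u_{m-n-1}|+|\Delta_{[m-n,i-1]}|\,|u_{m+n+1}|}{|\Delta_{[m-n,m+n]}|}\le e^{-0.2n\ell+o(n)} .
$$

For large $n$ this bound cannot hold at $i=j_0$. So $m$ lies within $0.6n$ of $j$, and $|u_j|\le e^{-0.1\ell|j|+o(|j|)}$. ∎

## 5. Conclusion

Reentrant localization in the DMAA model survives the thermodynamic limit, and the number of transitions has no finite bound. At λ = 2 and the golden-mean frequency, a generic state alternates infinitely often between localized and extended behavior on its way to the AA point. Each finite part of this cascade is shared by a positive fraction of the states and is stable under small changes of λ.

The proof does not locate the transitions, so it does not certify the particular values of β found in Ref. [7]. Also, "generic" is meant in the sense of Baire. Whether the infinite cascade occurs for Lebesgue-almost every label, and how fast the transitions accumulate, are left open.

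## Data availability statement

This work is analytical. No numerical or experimental data were produced.
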